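# Optimal equilibration times for local information exchange in networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many rounds of local communication are needed to allocate resources on a network with strongly convex transportation costs and capacity constraints at the nodes. When the relative spare capacity $\sigma$ is small, the cavity recursion, its two-parameter version and price iteration can all require of order $\sigma^{-2}$ rounds. We give an algorithm that passes one number per link and finds the currents to accuracy $\varepsilon$ in $O[\sqrt\kappa\,\ln(2/\sigma)\ln(\kappa/\sigma\varepsilon)]$ rounds, where $\kappa$ is the condition number of the network. This bound is independent of the network size. A lower bound for arbitrary algorithms shows that the product of logarithms is necessary. For messages of moderate length, the upper and lower bounds agree up to a constant factor.

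---

Large networks often have to reach a global optimum through exchanges between neighbors alone. Resource allocation is a prototype: nodes with a surplus supply nodes with a deficit at the least transportation cost. Wong and Saad [1,2] analyzed this problem on sparse random graphs by the cavity and replica methods, and reduced the cavity recursion to an algorithm with two-parameter messages. They supported its efficiency by simulations, and observed that the recursion slows down as the average capacity decreases.

Rigorous convergence rates have mostly been obtained in neighboring settings. Min-sum message passing has been analyzed for diagonally dominant convex problems [3], for linear and piecewise-linear flow costs [4], and for quadratic costs with equality constraints [5]. Optimal decentralized methods are known for smooth, strongly convex problems with equality constraints [6,7]. With inequality constraints, accelerated dual methods have an error of order $1/t$ after $t$ rounds [8]. Linear rates depend on a growth constant of the dual problem [9], which here vanishes with the fraction of unsaturated nodes.

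The quadratic case is also known as $\ell_2$-norm flow diffusion, and has a centralized solution in nearly linear time [10]. Its dual is the divisible sandpile, whose usual dynamics is slow near the critical density [11,12]. To our knowledge, the available distributed guarantees for capacity constraints either depend on the network size or are polynomial in the inverse accuracy or the inverse spare capacity.

In this paper we remove these dependences. The slowdown comes from a single collective variable, the average chemical potential. We construct a fast relaxation that *conserves* this variable, and then locate its correct value by a bisection in which the nodes never have to agree on a decision. We also prove that the resulting number of rounds is optimal. All results concern zero temperature.

We consider a connected network with $N$ nodes and maximum connectivity $c\ge2$. Node $i$ has capacity $\lambda_i$, and $y_{ij}=-y_{ji}$ is the current from $j$ to $i$. The task is to minimize

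$$E=\sum_{(ij)}\phi_{ij}(y_{ij})\quad\text{subject to}\quad r_i\equiv\lambda_i+\sum_j y_{ij}\ge0 . \tag{1}$$

The costs $\phi_{ij}=\phi_{ji}$ are even and differentiable, and all difference quotients of $\phi'_{ij}$ lie in $[1,\chi]$. The cost $y^2/2$ of Ref. [1] has $\chi=1$. Each node initially knows its own capacity and the costs of its own links. In one *round*, it sends a message to each neighbor.

For node variables, $\langle x\rangle$ is the average over nodes, $\|x\|^2=\langle x^2\rangle$, and $\Pi x=x-\langle x\rangle$. For currents, $\|y\|^2=N^{-1}\sum_{(ij)}y_{ij}^2$. The class of costs is invariant under $\phi(y)\to s^2\phi(y/s)$, so the scale of $\lambda$ is a choice of units.

Let $L$ be the graph Laplacian, and let $g>0$ be such that $\chi g$ is at most its smallest nonzero eigenvalue. We call $\kappa=2c/g$ the condition number. Since $g\le c+1$, we have $\kappa\ge4/3$. On random regular graphs with fixed $c\ge3$, one can take $\kappa=O(\chi)$ with probability tending to one [13].

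It is convenient to use prices $u_i=-\mu_i$ in place of the chemical potentials. They drive the currents and net inflows

$$y_{ij}(u)=(\phi'_{ij})^{-1}(u_i-u_j),\qquad I_i(u)=\sum_jy_{ij}(u). \tag{2}$$

For $\langle\lambda\rangle\ge0$ the problem is feasible. Its unique solution is $y^*=y(u^*)$, where $u^*$ satisfies the Kuhn–Tucker conditions

$$u^*\ge0,\qquad r^*=\lambda+I(u^*)\ge0,\qquad u_i^*r_i^*=0 . \tag{3}$$

A node with $r_i^*>0$ has zero price and therefore receives no current. Since also $\langle I\rangle=0$,

$$0\le r^*_i\le\max(\lambda_i,0),\qquad\langle r^*\rangle=\langle\lambda\rangle . \tag{4}$$

Let $\delta$ denote the difference between the quantities belonging to two price vectors. The ratio of $\delta y_{ij}$ to $\delta u_i-\delta u_j$ lies in $[1/\chi,1]$, and $\langle\delta u\,\delta I\rangle=N^{-1}\sum_{(ij)}(\delta u_i-\delta u_j)\delta y_{ij}$. Hence

$$\langle\delta u\,\delta I\rangle\ge\max\{g\|\Pi\delta u\|^2,\ \|\delta y\|^2\},\qquad\|\delta y\|^2\le2c\|\delta u\|^2. \tag{5}$$

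We first show that the three schemes of Ref. [1] slow down as a power of the spare capacity. These are the price iteration, the cavity recursion, and the two-parameter algorithm, which we take with the second of its two rules for the working point. All are updated in parallel from zero initial values.

**Proposition 1.** *Take any regular network with $c\ge3$ and $\phi(y)=y^2/2$. Give a fraction $p\le1/2$ of the nodes capacity $1$, and the others capacity $-\nu$, where $\nu=p/[2(1-p)]$. Put $\sigma=\langle\lambda\rangle/\|\lambda\|$. After any $t\le1/(20c\sigma^2)$ iterations, each of the three schemes has $\|y-y^*\|\ge\|\lambda\|/\sqrt{40c}$.*

*Proof.* We have $\langle\lambda\rangle=p/2$ and $\|\lambda\|^2\le5p/4$. Thus $\nu\le p\le5\sigma^2$ and $ct\nu\le1/4$. We claim that in each scheme all currents satisfy $|y_{ij}|\le t\nu$.

The price iteration is $u_i\leftarrow\max[0,(\sum_ju_j-\lambda_i)/c]$, so $0\le u\le t\nu/c$.

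The cavity recursion solves Eq. (3) on a regular tree centered on the link, with zero prices at distance $t$. The function equal to $(t-s)\nu/(c-2)$ at distance $s$ has $I_i\ge\nu$ at every inner node, whereas $I_i(u)=-\lambda_i\le\nu$ wherever $u_i>0$. The maximum principle gives $0\le u\le t\nu$.

A two-parameter message is a line $S_{ij}+B_{ij}y$, representing the derivative of the vertex free energy near the point at which it was computed. With $\omega_k=(1+B_{jk})^{-1}$, the update of Ref. [1] forms

$$B_{ij}=\Big(\sum_{k\ne i}\omega_k\Big)^{-1},\qquad S_{ij}=B_{ij}\Big(\sum_{k\ne i}\omega_kS_{jk}-\lambda_j\Big).$$

It sends the zero line instead if $S_{ij}+B_{ij}y_{ij}<0$. The working point is then reset to $y_{ij}=(S_{ji}-S_{ij})/(1+B_{ij}+B_{ji})$. By induction, $0\le B\le1$, $0\le S\le t\nu$ and $|y|\le t\nu$. Indeed, a node of capacity $1$ sends the zero line as long as $ct\nu<1$. At any other node, $S_{ij}$ is zero or an average of earlier intercepts plus at most $\nu$.

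This proves the claim, so each node of capacity $1$ supplies at most $1/4$. In the optimum these nodes supply at least $(1-p)\nu/p=1/2$ on average. The net inflows therefore have a mean square error of at least $p/16$. By the Cauchy–Schwarz inequality, that error is at most $2c\|y-y^*\|^2$. ∎

Our main result replaces this power law by a logarithm.

**Theorem 1.** *Suppose that $\|\lambda\|\le1$ and $\langle\lambda\rangle\ge\sigma>0$, and that the nodes know $c$, $g$ and $\sigma$. For every integer $q\ge1$ there is a deterministic algorithm, with at most $q$ real numbers per message, that achieves $\|y-y^*\|\le\varepsilon$ for any $0<\varepsilon<1$ after*

$$t=O\!\left(\sqrt\kappa\;\ln\frac{q+1}{\sigma}\left[1+\frac{\ln(\kappa/\sigma\varepsilon)}{\ln(q+1)}\right]\right) \tag{6}$$

*rounds. The implied constant is absolute.*

To construct the algorithm, put $\gamma=g/15$ and tie each price to a reference value $v_i$:

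$$J(v)=\arg\min_{u\ge0}\Big\{\sum_{(ij)}\phi^*_{ij}(u_i-u_j)+\sum_i\big[\lambda_iu_i+\tfrac\gamma2(u_i-v_i)^2\big]\Big\}. \tag{7}$$

Here $\phi^*$ is the Legendre transform of $\phi$. The minimizer $u=J(v)$ is characterized by $u\ge0$, $r\equiv\lambda+I(u)+\gamma(u-v)\ge0$ and $u_ir_i=0$. In particular, $J(u^*)=u^*$.

For two inputs $v$ and $v'$ we have $\langle\delta u\,\delta r\rangle=-\langle ur'\rangle-\langle u'r\rangle\le-\langle ur'\rangle$. Equation (5) then gives

$$g\|\Pi\delta u\|^2+\langle ur'\rangle+\gamma\langle\delta u(\delta u-\delta v)\rangle\le0 . \tag{8}$$

If $\langle\delta v\rangle=0$, this implies $15\|\Pi\delta u\|^2+\|\delta u\|^2\le\|\Pi\delta u\|\,\|\delta v\|$. It follows first that $\|\Pi\delta u\|\le\|\delta v\|/16$, and then that

$$\|J(v)-J(v')\|\le\tfrac14\|v-v'\|\qquad\text{whenever }\langle v\rangle=\langle v'\rangle . \tag{9}$$

Consequently, for each real *level* $a$, the map $v\mapsto a+\Pi J(v)$ has a unique fixed point $v_a$ on the hyperplane $\langle v\rangle=a$. This is a proximal iteration on a subspace, in the spirit of Spingarn [14]. With $u_a=J(v_a)$, the difference

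$$u_a-v_a=f(a) \tag{10}$$

takes the same value at every node. Physically, $u_a$ is the equilibrium of the network in which every capacity has been raised by $\gamma f(a)$. The correct level is $a^*=\langle u^*\rangle$, where $u_a=v_a=u^*$ and $f=0$. The next lemma shows that $f$ tells each node on which side of $a^*$ the level lies.

**Lemma 1.** *Let $x=a-a^*$. Both $u_a$ and $v_a$ are within distance $1.01|x|$ of $u^*$. The sign of $f(a)$ is opposite to that of $x$, and*

$$|f(a)|\ge\frac{\sigma^2}{2}\min\Big\{|x|,\frac{15}{g\sigma}\Big\}. \tag{11}$$

*Moreover, $\|u^*\|\le2/(g\sigma)$.*

*Proof.* Apply Eq. (8) to $v=v_a$ and $v'=u^*$. Write $f=f(a)$ and $d=\langle\delta u\rangle=x+f$. Then

$$g\|\Pi\delta u\|^2+\langle u_ar^*\rangle\le-\gamma fd\equiv X .$$

Both terms on the left are nonnegative. Hence $f$ lies between $0$ and $-x$, $|x|=|f|+|d|$, and $X\le\gamma x^2/4$. This gives $\|\Pi\delta v\|^2=\|\Pi\delta u\|^2\le x^2/60$, which proves the first assertion.

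Since $u_i^*r_i^*=0$, we have $\langle u_ar^*\rangle=\langle\lambda\rangle d+\langle r^*\Pi\delta u\rangle$. By Eq. (4), $\|r^*\|\le1$, and so

$$\sigma|d|\le X+\sqrt{X/g}.$$

If $\gamma|f|\le\sigma/2$, then $X\le\sigma|d|/2$, and the last inequality yields $|d|\le4|f|/(15\sigma^2)$. As $\sigma\le1$, this gives $|x|\le2|f|/\sigma^2$. Otherwise $|f|>15\sigma/(2g)$. In both cases Eq. (11) holds.

Finally, compare $u^*$ with zero prices in Eq. (5). Using $\langle u^*r^*\rangle=0$ and $a^*\ge0$, we obtain

$$g\|\Pi u^*\|^2\le\langle u^*I(u^*)\rangle=-\langle u^*\lambda\rangle\le\|\Pi u^*\|.$$

Thus $\|\Pi u^*\|\le1/g$. Also $a^*\langle\lambda\rangle=-\langle r^*\Pi u^*\rangle\le1/g$, so $a^*\le1/(g\sigma)$. ∎

We next compute $u_a$ and $v_a$ locally, using two standard routines. Each step of either routine takes one round, with one number per message.

The first is the accelerated projected gradient method FISTA [15]. For a convex objective with $\Lambda$-Lipschitz gradient, $k$ steps from any starting point leave an objective error of at most $2\Lambda/(k+1)^2$ times the squared initial distance to the minimizer. The objective in Eq. (7) has $\Lambda=2c+\gamma\le16\kappa\gamma$ and is $\gamma$-strongly convex. Therefore $k=\lceil128\sqrt\kappa\rceil$ steps reduce the distance to $J(v)$ by a factor of at least $16$.

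The second is Chebyshev averaging, as used in Ref. [6]. With $T_k$ the Chebyshev polynomial of degree $k=\lceil2\sqrt\kappa\rceil$, define

$$W=T_k\Big(\frac{2c+g-2L}{2c-g}\Big)\Big/T_k\Big(\frac{2c+g}{2c-g}\Big).$$

This symmetric operator fixes constants. The nonzero spectrum of $L$ lies in $[g,2c]$, so on vectors of zero mean the norm of $W$ is at most $2e^{-2k/\sqrt\kappa}<1/16$.

One *cycle* updates a pair $(u,v)$ as follows. Starting from $u$, run the first routine to obtain an approximation $\tilde u$ to $J(v)$. Then set

$$u\leftarrow\tilde u,\qquad v\leftarrow\tilde v\equiv\tilde u-W(\tilde u-v). \tag{12}$$

**Lemma 2.** *A cycle conserves $a=\langle v\rangle$ exactly, and reduces $e=\max\{\|u-u_a\|,\|v-v_a\|\}$ to at most $e/2$.*

*Proof.* The level is conserved because $W$ preserves averages. By Eq. (9), $\|J(v)-u_a\|\le e/4$. Hence

$$\|\tilde u-u_a\|\le\frac e4+\frac1{16}\Big(e+\frac e4\Big)=\frac{21}{64}e .$$

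Since $u_a-v_a$ is constant, $\tilde v-v_a=(1-W)(\tilde u-u_a)+W(v-v_a)$. The vector $v-v_a$ has zero mean, so

$$\|\tilde v-v_a\|\le\frac{17}{16}\cdot\frac{21}{64}e+\frac e{16}<\frac e2 .\qquad∎$$

It remains to find the level. Bisection on a single multiplier, with averages computed by consensus, has been used in economic dispatch [16]. Here the nodes cannot wait for a common decision, since reaching one takes a time that grows with $N$. Instead, each node moves by a continuous function of its own estimate of $f$. Lemma 2 then erases the disagreements and retains only the average move.

The algorithm maintains prices $w$ and a scale $\Delta$, starting from $w=0$ and $\Delta=2/(g\sigma)$. Put

$$n=\big\lceil\log_2[1280(q+1)^2/\sigma^2]\big\rceil,\qquad h=\frac{\Delta}{q+1},\qquad\eta=\frac{\sigma^2h}{16},$$

and let $\mathrm{clip}(z)=\max[-1,\min(1,z)]$. Each *stage* has three steps.

1. For $l=1,\dots,q$ in parallel, run $n$ cycles from $u=v=w+x_l$, where $x_l=(2l-q-1)h$. Let $f^{(l)}$ be the final value of $u-v$.
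2. Each node computes
$$\theta_i=h\sum_{l=1}^q\mathrm{clip}\big(f_i^{(l)}/\eta\big). \tag{13}$$
3. Run $n$ cycles from $u=v=w+\theta$. Replace $w$ by the final $u$, and $\Delta$ by $4h/3$.

The output currents are $y(w)$.

*Proof of Theorem 1.* We show that $\|w-u^*\|\le\Delta$ at the start of every stage. This holds initially by Lemma 1.

Since $|x_l|\le\Delta$ and $|\theta_i|\le\Delta$, each run in steps 1 and 3 starts within $2\Delta$ of $u^*$. Its level is therefore within $2\Delta$ of $a^*$, and Lemma 1 shows that initially $e\le5\Delta$. By Lemma 2, it ends with

$$e\le5\Delta\,2^{-n}\le\frac{\eta}{16(q+1)} . \tag{14}$$

Let $z=a^*-\langle w\rangle\in[-\Delta,\Delta]$. Let $\theta^0$ be the value of Eq. (13) when each $f_i^{(l)}$ is replaced by the exact $f(\langle w\rangle+x_l)$. By Eq. (11), the $l$th clipped term equals $\mathrm{sgn}(z-x_l)$ whenever $|z-x_l|\ge h/8$.

The points $x_l$ divide $[-\Delta,\Delta]$ into cells of length $2h$. If none of them is closer than $h/8$ to $z$, then $\theta^0$ is the midpoint of the cell containing $z$. Otherwise exactly one point $x_l$ is that close. The other terms then contribute $x_l$ to $\theta^0$, so $|\theta^0-x_l|\le h$. In either case, $|\theta^0-z|\le9h/8$.

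The function clip is 1-Lipschitz. Equations (10) and (14) therefore give

$$|\langle\theta\rangle-\theta^0|\le\frac{qh}{\eta}\cdot\frac{2\eta}{16(q+1)}\le\frac h8 .$$

Thus the level used in step 3 is within $5h/4$ of $a^*$. By Lemma 1 and Eq. (14), the new prices satisfy

$$\|w-u^*\|\le1.01\cdot\frac{5h}4+\frac h{512}<\frac{4h}3,$$

which completes the induction.

After $k$ stages, Eq. (5) and the inequality $2\sqrt{2c}/g\le\kappa$ give

$$\|y(w)-y^*\|\le\frac\kappa\sigma\Big[\frac4{3(q+1)}\Big]^k .$$

Each stage takes $O(n\sqrt\kappa)$ rounds, and Eq. (6) follows. ∎

The messages need not have infinite precision. In the maximum norm, each round of either routine has a Lipschitz constant bounded by an absolute constant. Step 2 has a Lipschitz constant $O(2^n)$ and occurs at most once in $n$ rounds. Rounding errors therefore grow by at most $e^{O(t)}$, and all variables are bounded by $e^{O(t)}\sqrt N$. Hence $O(t+\ln N)$ bits per number suffice.

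The algorithm also covers the critical case, in which supply and demand balance exactly.

**Corollary 1.** *If $\langle\lambda\rangle\ge0$ and $\langle\lambda^4\rangle\le1$, accuracy $\varepsilon$ is reached in $O[\sqrt\kappa\ln^2(\kappa/\varepsilon)]$ rounds with one number per message. No knowledge of the spare capacity is needed.*

*Proof.* Raise every capacity by $s=(\varepsilon/2\sqrt\kappa)^3$. Let $(u,r)$ and $(u',r')$ solve Eq. (3) before and after the change.

Suppose that $u'-u$ had a positive maximum at node $i$. Then $r'_i=0$, while $I_i(u')\ge I_i(u)$ gives $r'_i\ge r_i+s>0$. Hence $u'\le u$. If $r_i>0$, then $u_i=u'_i=0$, and again $I_i(u')\ge I_i(u)$. So $\delta r=r'-r$ is nonnegative everywhere.

By Eq. (4), $\langle\delta r\rangle=s$ and $\delta r\le|\lambda|+s$. Hölder's inequality yields

$$\|\delta r\|^2\le\langle\delta r\rangle^{2/3}\langle\delta r^4\rangle^{1/3}\le2^{4/3}s^{2/3}.$$

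Since $\delta I=\Pi\delta r$, Eq. (5) gives

$$\langle\delta u\,\delta I\rangle\le\|\Pi\delta u\|\,\|\delta r\|\le\sqrt{\langle\delta u\,\delta I\rangle/g}\;\|\delta r\|.$$

Therefore $\|\delta y\|\le\|\delta r\|/\sqrt g\le s^{1/3}\sqrt\kappa=\varepsilon/2$. Now apply Theorem 1 to the capacities $(\lambda+s)/2$, with correspondingly rescaled costs, $\sigma=s/2$ and accuracy $\varepsilon/4$. ∎

We now ask whether the product of logarithms in Eq. (6) can be avoided. With a small spare capacity, the unsaturated nodes may be few and far apart. Each new group of digits of the solution can then require a fresh exchange between them. A similar mechanism governs distributed selection [17].

**Theorem 2.** *Let the network contain two leaves, attached to nodes $A$ and $B$ at distance $D\ge1$. There are capacities with $\|\lambda\|=1$ and $\langle\lambda\rangle=\sqrt{2/(5N)}$ for which the following holds. Consider any algorithm, possibly randomized, with messages of $b$ bits. It may know the network and all capacities in advance. Suppose that for every choice of costs with $\chi=3$, it achieves $\|y-y^*\|\le\varepsilon$ with probability at least $2/3$ after $t\ge D$ rounds. Then*

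$$\varepsilon\ge(cbt)^{-Ct/D}, \tag{15}$$

*where $C$ is an absolute constant.*

The proof uses the pointer-chasing problem [18,19]. Two parties hold maps $\pi_A$ and $\pi_B$ from $\{0,\dots,M-1\}$ to itself. Starting from $z_0=0$, define $z_j=\pi_A(z_{j-1})$ for odd $j$ and $z_j=\pi_B(z_{j-1})$ for even $j$. We use Yehudayoff's bound [19] in the following form. Any protocol with at most $k-2$ messages that finds the parity of $z_k$, with error probability at most $1/3$, communicates at least $M/(C_0k)-C_0k\ln M$ bits, for an absolute constant $C_0$. Pointer chasing has been embedded in planar convex problems before [20,21]. Here the embedding must keep the curvature of the costs bounded.

*Proof.* Give the two leaves capacity $2$, the nodes $A$ and $B$ capacity $-1$, and all other nodes capacity $0$. Rescaling by $\sqrt{N/10}$ gives the stated normalization. In the unscaled units, accuracy $\varepsilon$ determines every current to within $\sqrt{10}\,\varepsilon$.

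Let all links have cost $y^2/2$, except the two leaf links, whose costs $\phi_A$ and $\phi_B$ are chosen below. By Eq. (4), all nodes other than these leaves are saturated. The leaves therefore supply $1+\xi$ and $1-\xi$ for some $|\xi|\le1$. Minimizing over the other currents leaves

$$E(\xi)=\phi_A(1+\xi)+\phi_B(1-\xi)+\rho\,\xi^2/2,$$

where $\rho\le D$ is the effective resistance between $A$ and $B$.

Put $R=4M(D+2)$. Let $\mathcal C$ be the set of numbers $\xi=\sum_{j=1}^kx_jR^{-j}$ with digits $x_j\in\{0,\dots,M-1\}$. With $x_0=0$, define on $\mathcal C$

$$F(\xi)=\sum_{j\ \rm odd}\pi_A(x_{j-1})R^{-j},\qquad H(\xi)=\sum_{j\ \rm even}\pi_B(x_{j-1})R^{-j},$$

where $1\le j\le k$. Two points of $\mathcal C$ that first differ in digit $l$ are at least $R^{-l}/2$ apart. Their values of $F$, or of $H$, differ by at most $MR^{-l-1}$. Also $\mathcal C$ and the values of $F$ and $H$ lie in $[0,M/R]$. Set $F=H=0$ for $|\xi|\ge1$ and interpolate linearly. Both functions then have Lipschitz constant at most $2M/R\le1/[2(2+\rho)]$.

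Define the even costs $\phi_A$ and $\phi_B$ by

$$\phi_A'(y)=y-(2+\rho)F(y-1),\qquad\phi_B'(y)=y+(2+\rho)H(1-y)$$

for $y\ge0$. These derivatives vanish at zero and have slopes in $[1/2,3/2]$. Doubling all costs thus gives an admissible instance with $\chi=3$ and the same optimum. Moreover,

$$E'(\xi)=(2+\rho)\,[\xi-F(\xi)-H(\xi)],$$

so the minimizer is $\xi^*=\sum_{j=1}^kz_jR^{-j}$. If $\varepsilon\le R^{-k}/13$, rounding the computed value of $\xi$ to the nearest point of $\mathcal C$ reveals $z_k$.

The two parties can simulate the algorithm, using shared random bits. The first simulates every node except $B$ and its leaf, and the second every node except $A$ and its leaf. What $A$ sends in round $s$ depends on $\pi_B$ only through what $B$ sent up to round $s-D$, and conversely. They can therefore advance by $D$ rounds at a time, and then exchange the messages sent by $A$ and $B$ in those rounds.

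Including the announcement of the answer, this takes $2\lceil t/D\rceil+1$ messages and at most $2cbt+1$ bits. Choose $k=2\lceil t/D\rceil+3\le7t/D$ and $M=2(cbt)^{C_1}$, with $C_1$ a sufficiently large absolute integer. The protocol would then violate the pointer-chasing bound. Hence $\varepsilon>R^{-k}/13$, which implies Eq. (15). ∎

The two theorems together fix the scaling of the equilibration time. Write

$$\tau=\sqrt\kappa\,\ln(1/\sigma)\ln(1/\varepsilon).$$

**Corollary 2.** *There are absolute constants $\kappa_0$ and $\zeta>0$ with the following property. Let $\kappa\ge\kappa_0$, $\varepsilon\le\sigma\le\zeta$ and $\tau^2\le b\le\sigma^{-\zeta}$. Consider the instances of Theorem 1 with $c\le4$, $\chi=3$, $\ln N\le\tau$ and condition number at most $\kappa$. The optimal worst-case number of rounds with $b$-bit messages is*

$$\Theta\!\left(\frac{\sqrt\kappa\,\ln(1/\sigma)\,\ln(1/\varepsilon)}{\ln b}\right). \tag{16}$$

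*Proof.* The hypotheses imply $\kappa\le1/\sigma$. For the upper bound, each number needs $O(\tau)$ bits, so we may take $q$ of order $b/\tau\ge\sqrt b$. Equation (6) then gives $O(\tau/\ln b)$ rounds.

For the lower bound, take a 3-regular graph with $N_0$ nodes and a spectral gap bounded below by a constant [13]. It contains two nodes at distance $\lfloor\log_2(N_0/3)\rfloor$. Replace every link by a path of $\ell$ links, and attach a leaf to each of these two nodes.

The new graph has a gap $\Omega(\ell^{-2})$. To see this, let $\mathcal E=\sum_{(ij)}(u_i-u_j)^2$, and assign each node to a nearest original node. By the Cauchy–Schwarz inequality along paths, the squared differences between nodes and their assigned nodes sum to $O(\ell^2\mathcal E)$. The squared deviations of the original nodes from their mean sum to $O(\ell\mathcal E)$, and each is counted $O(\ell)$ times.

We may thus take $\ell$ of order $\sqrt\kappa$, and $N_0$ as large as $N\le2/(5\sigma^2)$ allows. Then $\langle\lambda\rangle\ge\sigma$ in Theorem 2, and $D=\Theta[\sqrt\kappa\ln(1/\sigma)]$.

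We may assume $t\le\tau$. Apply Theorem 2 with $t'=\max(t,D)$, for which $cbt'\le b^2$ when $\zeta$ is small. This gives $t'\ge D\ln(1/\varepsilon)/(2C\ln b)$. For $\zeta<1/(2C)$ the right side exceeds $D$, so $t'=t$. ∎

In the same range, even the algorithm with one number per message is optimal to within a factor $O(\ln\tau)$. For bounded $\kappa$, this factor is $O[\ln\ln(1/\varepsilon)]$.

For the ensemble of Ref. [1], with random regular graphs and Gaussian capacities of unit variance, $\kappa$ is bounded and $\sigma$ is of the order of a small positive mean capacity $\langle\lambda\rangle$. With probability tending to one as $N\to\infty$, the error of our algorithm therefore decays exponentially at a rate $\Omega[1/\ln(1/\langle\lambda\rangle)]$ per round. Corollary 1 gives $O[\ln^2(1/\varepsilon)]$ rounds uniformly over all $\langle\lambda\rangle\ge0$ of order at most one.

In summary, the power-law slowdown of resource allocation at small spare capacity is a property of the update rules and can be removed. Conserving the average price, and adjusting it by a continuous bisection, gives an equilibration time that is independent of the network size and logarithmic in the spare capacity and in the accuracy. A communication argument shows that this time is optimal in the range of Corollary 2.

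Our accuracy is a root-mean-square one, and the capacity constraints hold to within $\sqrt{2c}\,\varepsilon$ in the same sense. Replacing $\varepsilon$ by $\varepsilon/\sqrt N$ controls every link. The numerical constants have not been optimized. The lower bound uses costs that vary from link to link, so it remains open whether identical quadratic costs allow one of the logarithms to be removed with short messages. The extension to positive temperature is also open.

---

[1] K. Y. M. Wong and D. Saad, Phys. Rev. E **74**, 010104(R) (2006); arXiv:cond-mat/0509794.

[2] K. Y. M. Wong and D. Saad, Phys. Rev. E **76**, 011115 (2007).

[3] C. C. Moallemi and B. Van Roy, *Convergence of the min-sum algorithm for convex optimization*, arXiv:0705.4253.

[4] D. Gamarnik, D. Shah, and Y. Wei, Oper. Res. **60**, 410 (2012).

[5] P. Rebeschini and S. Tatikonda, *A new approach to Laplacian solvers and flow problems*, J. Mach. Learn. Res. **20** (2019).

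[6] K. Scaman, F. Bach, S. Bubeck, Y. T. Lee, and L. Massoulié, *Optimal algorithms for smooth and strongly convex distributed optimization in networks*, Proc. ICML (2017).

[7] D. Yarmoshik, N. T. Nguyen, A. Rogozin, and A. Gasnikov, arXiv:2602.04479.

[8] A. Beck, A. Nedić, A. Ozdaglar, and M. Teboulle, IEEE Trans. Control Netw. Syst. **1**, 64 (2014).

[9] I. Necoara, Yu. Nesterov, and F. Glineur, Math. Program. **175**, 69 (2019).

[10] L. Chen, R. Peng, and D. Wang, arXiv:2105.14629.

[11] L. Levine, M. Murugan, Y. Peres, and B. E. Ugurcan, Ann. Henri Poincaré **17**, 1677 (2016).

[12] A. Bou-Rabee and C. Panagiotis, arXiv:2609.02829.

[13] J. Friedman, Mem. Amer. Math. Soc. **195**, No. 910 (2008).

[14] J. E. Spingarn, Appl. Math. Optim. **10**, 247 (1983).

[15] A. Beck and M. Teboulle, SIAM J. Imaging Sci. **2**, 183 (2009); A. Beck, *First-Order Methods in Optimization* (SIAM, Philadelphia, 2017), Theorem 10.34.

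[16] H. Xing, Y. Mou, M. Fu, and Z. Lin, IEEE Trans. Power Syst. **30**, 3024 (2015).

[17] F. Kuhn, T. Locher, and R. Wattenhofer, *Tight bounds for distributed selection*, Proc. SPAA (2007).

[18] N. Nisan and A. Wigderson, SIAM J. Comput. **22**, 211 (1993).

[19] A. Yehudayoff, Combin. Probab. Comput. **29**, 485 (2020).

[20] D. M. Kane, R. Livni, S. Moran, and A. Yehudayoff, arXiv:1711.05893.

[21] S. Assadi, N. Karpov, and Q. Zhang, arXiv:1903.05617.
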